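# A short proof of the volume comparison theorem for σ₂-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrade, Cruz and Silva Santos proved that, near a strictly stable Einstein metric of positive scalar curvature, raising the σ₂-curvature lowers the volume. We give a short self-contained proof, which consists of integrating the linearized Einstein equation against two test tensors. It needs no second variation of curvature, no Morse lemma and no separate treatment of the sphere. It also weakens $C^2$-closeness to $C^1$-closeness and bounds the volume deficit from below.

## 1. Introduction

Let $M$ be a closed manifold of dimension $n\ge3$. We take $M$ connected; otherwise one argues on each component. Metrics are smooth, $V(g)$ is the volume and $R_g$ is the scalar curvature. The curvature $\sigma_k(g)$ is the $k$-th elementary symmetric function of the eigenvalues of the Schouten tensor
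$$A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}\,g\Big).$$

Fix an Einstein metric $g_0$ with $\mathrm{Ric}_{g_0}=\mu g_0$. Unless indicated otherwise, all derivatives, traces, inner products and integrals refer to $g_0$. On symmetric 2-tensors put
$$L=\nabla^*\nabla-2\mathring R,\qquad Q(h)=\int\langle Lh,h\rangle ,$$
where $\mathring R$ is the usual action of the curvature tensor, with $\operatorname{tr}\mathring Rh=\mu\operatorname{tr}h$. A tensor is *TT* if it is trace-free and divergence-free. The metric $g_0$ is *strictly stable* if there is $c>0$ such that $Q(k)\ge c\int|k|^2$ for all TT tensors $k$.

**Theorem 1.** *Let $g_0$ be strictly stable, with $\mu>0$. There is $\delta>0$ such that every metric $g$ with*
$$\sigma_2(g)\ge\sigma_2(g_0),\qquad \|g-g_0\|_{C^1}<\delta$$
*satisfies $V(g)\le V(g_0)$. Equality holds if and only if $g$ is isometric to $g_0$.*

With $C^2$ in place of $C^1$, this is the volume comparison theorem of Andrade, Cruz and Silva Santos [1, Theorem B]. Their separate results on critical metrics are not treated here. We deduce Theorem 1 from the following estimate.

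**Theorem 2.** *Let $g_0$ be strictly stable, with $\mu>0$, and let $0<\theta<1$. There are $c,\delta>0$ with the following property. If $R_g\ge n\mu$ and $\|g-g_0\|_{C^1}<\delta$, then there is a diffeomorphism $\psi$ such that*
$$2\mu\big(V(g_0)-V(g)\big)\ \ge\ \theta\int(R_g-n\mu)\,dv_g+c\,\|\psi^*g-g_0\|_{H^1}^2 .$$

### Previous results

For spherical space forms, local volume comparison under the hypothesis $R_g\ge R_{g_0}$ is due to Miao and Tam [10]. They use the divergence-free gauge and the second-order expansion of scalar curvature of Brendle and Marques [3]. Zhang [14] treated the sphere with a $W^{1,p}$ version of that gauge. Recently Jiang, Li and Wang [9] proved Bray's conjecture, in which closeness is replaced by a Ricci lower bound and the comparison is with the volume of the round sphere.

For a general strictly stable $g_0$, Yuan [13, Theorem B] proved the scalar curvature comparison in a $C^2$-neighbourhood. The $\sigma_2$ comparison was proved in [1], and independently by Chen, Fang, He and Zhong [4]. Chen, Shan and Ye [5] extended it to total $\sigma_l$-curvatures.

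The shortest existing route to the $\sigma_2$ theorem that I know is to combine Yuan's theorem with Newton's inequality. This only moves the work into Yuan's proof, on which [1] and [4] are modelled. Their common scheme has four parts:

1. Compute the second variation of the curvature, and from it that of a scale-invariant functional.
2. Restrict to an Ebin–Palais slice, chosen differently for the round sphere.
3. Identify the null directions using Obata's theorem.
4. Apply the Fischer–Marsden Morse lemma [8] on a Banach manifold. This requires a weak Riemannian structure, a smooth connection and a smooth gradient.

### What is new

We prove the scalar curvature comparison itself, without this scheme. In the divergence-free gauge we write down only the *first-order* expansion of the Ricci tensor, and we test it twice.

- The first test shows that the inequality $R_g\ge n\mu$ makes the trace of $g-g_0$ negligible.
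- The second test expresses the volume deficit through $Q(g-g_0)$, which is positive once the trace is negligible.

The scalar operator that appears is $-\Delta-\mu$. It is invertible even on the sphere, so there are no cases to distinguish. All errors are absorbed directly, so no Morse lemma is needed. The $C^1$ hypothesis and the deficit estimate, which strengthen the corresponding theorems of [1, 4, 13], come out of the same argument.

Some ingredients are classical. Lemma 3 is the existence part of Ebin's slice theorem [6], and Lemma 4 uses York's projection [12]. Absorbing cubic errors into an $H^1$-coercive form is the strategy of [3, 10]. We prove both lemmas, and use only the following standard facts.

**(F1)** The implicit function theorem in Banach spaces, and linear elliptic theory on closed manifolds: the Fredholm alternative, $L^p$ estimates and Schauder regularity ([2, Appendix], [11, Chapter 6]).

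**(F2)** Hilbert's first variation formula [2, 1.186 and 4.17]: for a path of metrics $g_t$ and a constant $\kappa$,
$$\frac d{dt}\int(R_{g_t}-\kappa)\,dv_{g_t}=-\int\big\langle \mathrm{Ric}_{g_t}-\tfrac12(R_{g_t}-\kappa)g_t,\ \dot g_t\big\rangle_{g_t}dv_{g_t}.$$

**(F3)** Lichnerowicz's inequality [7, Chapter III], without its equality case: if $\mu>0$ and $\int w=0$, then $\int|\nabla w|^2\ge\frac{n\mu}{n-1}\int w^2$.

**Notation.** We write $\|\cdot\|$ for the $H^1$ norm, and $\Delta=\operatorname{tr}\nabla^2$. We identify vector fields with 1-forms, and 2-tensors with matrices, using $g_0$. The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $(M,g_0)$ and may change from line to line.

## 2. Three lemmas

**Lemma 3 (gauge).** *If $g$ is sufficiently $C^1$-close to $g_0$, there is a diffeomorphism $\psi$ such that $h=\psi^*g-g_0$ is divergence-free. Moreover, $\sup|h|\to0$ as $\|g-g_0\|_{C^1}\to0$.*

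*Proof.* Fix $p>n$. For a small vector field $X\in W^{2,p}\subset C^1$, the map $\varphi_X(x)=\exp_xX(x)$ is a $C^1$ diffeomorphism. Put $g_X=\varphi_X^*g_0$. Let $P$ be the $L^2$-projection onto the finite-dimensional space of Killing fields of $g_0$, and set
$$F(X,g)=\operatorname{div}_{g_X}g+PX .$$
In coordinates the first term has the form
$$a(x,X,\partial X,g)\,\partial^2X+b(x,X,\partial X,g,\partial g)$$
with $a,b$ smooth. So $F$ is a $C^1$ map from a neighbourhood of $(0,g_0)$ in $W^{2,p}\times C^1$ to $L^p$, and $F(0,g_0)=0$. Differentiating the identity $\operatorname{div}_{g_X}g_X=0$ gives
$$D_XF(0,g_0)Z=-\operatorname{div}(\mathcal L_Zg_0)+PZ .$$
The first operator on the right is self-adjoint, has the invertible symbol $Z\mapsto|\zeta|^2Z+\langle\zeta,Z\rangle\zeta$, and has the Killing fields as its kernel. Hence $D_XF(0,g_0)$ is an isomorphism.

The implicit function theorem gives $X$ with $F(X,g)=0$, and $X\to0$ in $W^{2,p}$ as $g\to g_0$ in $C^1$. Near $(0,g_0)$ this equation is elliptic. Since $g$ and $PX$ are smooth and $X\in C^{1,1-n/p}$, Schauder regularity shows that $X$ is smooth.

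Let $Y=PX$. The field $\varphi_X^*Y$ is Killing for $g_X$, so integration by parts gives
$$0=\int(\operatorname{div}_{g_X}g)(\varphi_X^*Y)\,dv_{g_X}=-\int\langle Y,\varphi_X^*Y\rangle\,dv_{g_X}.$$
On Killing fields, the quadratic form $Z\mapsto\int\langle Z,\varphi_X^*Z\rangle dv_{g_X}$ is positive definite for $X=0$, and hence for $X$ small in $C^1$. Thus $Y=0$ and $\operatorname{div}_{g_X}g=0$. Take $\psi=\varphi_X^{-1}$, which tends to the identity in $C^1$. ∎

**Lemma 4 (stability).** *Let $g_0$ be strictly stable. If $\operatorname{div}h=0$ and $u=\operatorname{tr}h$, then*
$$Q(h)\ge c\|h\|^2-C\|u\|^2 .$$

*Proof.* Let $\mathring h=h-\frac ung_0$, and let $\mathcal DX$ be the trace-free part of $\mathcal L_Xg_0$. The operator $-\operatorname{div}\mathcal D$ is self-adjoint, has the invertible symbol $Z\mapsto|\zeta|^2Z+(1-\frac2n)\langle\zeta,Z\rangle\zeta$, and has kernel $\ker\mathcal D$. The form $\operatorname{div}\mathring h=-\frac1ndu$ is orthogonal to this kernel, because
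$$\int\langle\operatorname{div}\mathring h,Z\rangle=-\frac12\int\langle\mathring h,\mathcal DZ\rangle .$$
So there is a smooth $X$ with $\operatorname{div}\mathcal DX=\operatorname{div}\mathring h$ and $\|X\|_{H^2}\le C\|du\|_{L^2}$. Then $k=\mathring h-\mathcal DX$ is TT, and $\|h-k\|\le C\|u\|$.

Strict stability, combined with $Q(k)\ge\int|\nabla k|^2-C\int|k|^2$, gives $Q(k)\ge2c\|k\|^2$. The quadratic form $Q-2c\|\cdot\|^2$ is bounded on $H^1$. Therefore
$$Q(h)-2c\|h\|^2\ge-C\|u\|\big(\|h\|+\|u\|\big)\ge-c\|h\|^2-C\|u\|^2 .\qquad∎$$

Now let $h$ be any symmetric 2-tensor with $\varepsilon:=\sup|h|\le\frac12$, and let $g_t=g_0+th$ for $0\le t\le1$. The Levi-Civita connections of $g_t$ and $g_0$ differ by the tensor
$$\Gamma^a_{ij}=\tfrac t2\,g_t^{ab}\big(\nabla_ih_{jb}+\nabla_jh_{ib}-\nabla_bh_{ij}\big).$$
Hence
$$(\mathrm{Ric}_{g_t})_{ij}=\mu(g_0)_{ij}+\nabla_a\Gamma^a_{ij}-\nabla_i\Gamma^a_{aj}+\Gamma^a_{ab}\Gamma^b_{ij}-\Gamma^a_{ib}\Gamma^b_{aj}.\tag{1}$$
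Put
$$u=\operatorname{tr}h,\qquad E_t=\mathrm{Ric}_{g_t}-\mu g_t,\qquad E'=\tfrac12(Lh-\nabla^2u).$$
Note that
$$\operatorname{tr}E'=-\Delta u-\mu u.\tag{2}$$

**Lemma 5 (linearization).** *Suppose $\operatorname{div}h=0$. Let $\xi,\xi_0$ be symmetric 2-tensors with*
$$\sup|\xi|\le C\varepsilon,\qquad\|\xi_0\|\le C\|h\|,\qquad\|\xi-\xi_0\|\le C\varepsilon\|h\|.$$
*Then, uniformly for $t\in[0,1]$,*
$$\int\langle E_t,\xi\rangle=t\int\langle E',\xi_0\rangle+O(\varepsilon\|h\|^2).$$

*Proof.* Since $\operatorname{div}h=0$, the Ricci identity reads $\nabla^a\nabla_ih_{ja}=\mu h_{ij}-(\mathring Rh)_{ij}$. So if $g_t^{ab}$ is replaced by $g_0^{ab}$ in $\Gamma$, the two derivative terms of (1) become
$$\tfrac t2\big(\nabla^a\nabla_ih_{ja}+\nabla^a\nabla_jh_{ia}-\Delta h_{ij}-\nabla_i\nabla_ju\big)=t(E'+\mu h)_{ij}.$$
This replacement changes $\Gamma$ by $O(\varepsilon|\nabla h|)$. Thus
$$E_t=tE'+\operatorname{div}T+B,\qquad|T|\le C\varepsilon|\nabla h|,\qquad|B|\le C|\nabla h|^2,$$
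for a 3-tensor $T$ and a 2-tensor $B$. Pair this with $\xi$ and integrate by parts. The term $T$ contributes $O(\varepsilon\|h\|\|\xi\|)$, and $B$ contributes $O(\|h\|^2\sup|\xi|)$. One more integration by parts gives $\int\langle E',\xi-\xi_0\rangle=O(\|h\|\|\xi-\xi_0\|)$. All three are $O(\varepsilon\|h\|^2)$. ∎

## 3. Proof of Theorem 2

Replace $g$ by the metric $\psi^*g$ of Lemma 3. Then $g=g_0+h$ with $\operatorname{div}h=0$, and $\varepsilon=\sup|h|$ is as small as we wish. Keep the notation above, and put
$$\rho=R_g-n\mu\ge0,\qquad m=\int\rho\,dv_g .$$

**First test: the trace is negligible.** Let $\bar u$ be the mean of $u$, and let $v=u-2\bar u$. Then $\sup|v|\le C\varepsilon$ and $\|v\|=\|u\|\le C\|h\|$. So Lemma 5 applies with $t=1$, $\xi=v\,g^{-1}$ and $\xi_0=v\,g_0$. Since $\langle E_1,g^{-1}\rangle=\rho$, the lemma and (2) give
$$\int v\rho=\int v(-\Delta u-\mu u)+O(\varepsilon\|h\|^2).$$
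By (F3),
$$\int v(-\Delta u-\mu u)=\int\Big(|\nabla u|^2-\mu(u-\bar u)^2+\mu\bar u^2\Big)\ge c\|u\|^2 .$$
Because $\rho\ge0$, we also have $\int v\rho\le C\varepsilon m$. Hence
$$\|u\|^2\le C\varepsilon\big(m+\|h\|^2\big).\tag{3}$$

**Second test: the volume deficit.** Let $S(t)=\int\big(R_{g_t}-(n-2)\mu\big)dv_{g_t}$. Then
$$S(0)-S(1)=2\mu\big(V(g_0)-V(g)\big)-m .$$
By (F2),
$$-S'(t)=\int\big\langle E_t-\tfrac12(\operatorname{tr}_{g_t}E_t)\,g_t,\ h\big\rangle_{g_t}dv_{g_t}=\int\langle E_t,\xi\rangle ,$$
where, as matrices in a $g_0$-orthonormal frame,
$$\xi=\sqrt{\det g_t}\,\Big(g_t^{-1}hg_t^{-1}-\tfrac12\operatorname{tr}(g_t^{-1}h)\,g_t^{-1}\Big).$$
This is a smooth function of $t$ and the matrix $h$. It vanishes at $h=0$, and its linear part in $h$ is $\xi_0=h-\frac12ug_0$. So $|\xi-\xi_0|\le C|h|^2$ and $|\nabla(\xi-\xi_0)|\le C|h||\nabla h|$, and Lemma 5 applies.

Since $\operatorname{div}h=0$, we have $\int\langle\nabla^2u,h\rangle=0$. Together with (2), this gives
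$$\int\langle E',\xi_0\rangle=\frac12Q(h)-\frac12\int\big(|\nabla u|^2-\mu u^2\big).$$
Integrating $-S'(t)$ over $[0,1]$, we obtain
$$2\mu\big(V(g_0)-V(g)\big)=m+\frac14Q(h)-\frac14\int\big(|\nabla u|^2-\mu u^2\big)+O(\varepsilon\|h\|^2).\tag{4}$$

**Conclusion.** Insert Lemma 4 into (4), and then use (3):
$$\begin{aligned}2\mu\big(V(g_0)-V(g)\big)&\ge m+c\|h\|^2-C\|u\|^2-C\varepsilon\|h\|^2\\&\ge(1-C\varepsilon)\,m+(c-C\varepsilon)\|h\|^2 .\end{aligned}$$
For small $\varepsilon$ this proves Theorem 2. ∎

## 4. Proof of Theorem 1

Since $\operatorname{tr}_gA_g=R_g/(2(n-1))$, the Cauchy–Schwarz inequality gives Newton's inequality
$$\sigma_2(g)=\tfrac12\big((\operatorname{tr}_gA_g)^2-|A_g|_g^2\big)\le\frac{R_g^2}{8n(n-1)},$$
with equality for Einstein metrics. So $\sigma_2(g)\ge\sigma_2(g_0)$ implies $|R_g|\ge n\mu$ everywhere.

Next, $R_g$ is positive somewhere. This is immediate if $g$ is $C^2$-close to $g_0$. If $g$ is only $C^1$-close, take $h=g-g_0$ and $t=1$ in (1), contract with $g^{-1}$ and integrate by parts. For small $\delta$ this gives
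$$\int R_g=\mu\int\operatorname{tr}_gg_0+O\Big(\int|\nabla h|^2\Big)>0 .$$

As $M$ is connected, it follows that $R_g\ge n\mu$ everywhere. Theorem 2 with $\theta=\frac12$ gives $V(g)\le V(g_0)$, and equality forces $\psi^*g=g_0$. Conversely, isometric metrics have the same volume. ∎

## 5. Two by-products

**Negative Einstein metrics.** If $\mu<0$, take $v=u$ in the first test. Then $\int v(-\Delta u-\mu u)\ge c\|u\|^2$ is immediate, and the rest of Section 3 is unchanged. So the inequality of Theorem 2 also holds for $\mu<0$, where it yields $V(g)\ge V(g_0)$. This recovers the other half of [13, Theorem B].

**Total $\sigma_l$-curvature.** Theorem 2 also gives a short proof of [5, Main Theorem A(a)]. With $\sigma_0=1$, the case $l=0$ below is volume comparison for $\sigma_k$.

**Corollary 6.** *Let $g_0$ be strictly stable with $\mu>0$, and let $1\le k\le n$ and $0\le l<n/2$. If $g$ is sufficiently $C^2$-close to $g_0$ and $\sigma_k(g)\ge\sigma_k(g_0)$, then*
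$$\int\sigma_l(g)\,dv_g\le\sigma_l(g_0)V(g_0).$$
*Equality holds if and only if $g$ is isometric to $g_0$.*

*Proof.* For $g$ close to $g_0$ in $C^2$, the tensor $A_g$ is positive definite. Maclaurin's inequality then gives
$$\frac{\sigma_j(g)}{\sigma_j(g_0)}\le\Big(1+\frac\rho{n\mu}\Big)^j\quad(0\le j\le n),\qquad\text{where }\rho=R_g-n\mu .$$
Taking $j=k$ shows that $\rho\ge0$. Fix $\theta\in(2l/n,1)$. Since $\rho$ is uniformly small, $(1+\frac\rho{n\mu})^l\le1+\frac{\theta\rho}{2\mu}$. By Theorem 2,
$$\frac1{\sigma_l(g_0)}\int\sigma_l(g)\,dv_g\le V(g)+\frac\theta{2\mu}\int\rho\,dv_g\le V(g_0)-\frac c{2\mu}\|\psi^*g-g_0\|^2 .\qquad∎$$
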